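\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normB}[1]{\Big\|#1\Big\|}
\newcommand{\jap}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Difference Norms via a Factorization of the Symbol]{Difference Norms for Vector-Valued Bessel Potential Spaces via a Factorization of the Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46E40; Secondary 42B15, 42B20, 46B09, 46E35}
\keywords{Bessel potential space, difference norm, UMD space, Fourier multiplier, $A_p$-weight}

\begin{abstract}
We give a short proof of Lindemulder's characterization of weighted UMD-valued Bessel potential spaces by randomized means of differences. Each of the two inequalities follows from one identity between scalar symbols, combined with the Mihlin multiplier theorem and the boundedness of the Hilbert transform. As a complement we show that the $\mathcal{R}$-boundedness hypothesis in the general form of the characterization can be dropped.
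\end{abstract}

\maketitle

\section{Introduction}

The Bessel potential space $H^s_p(\R^d;X)$ of functions with values in a Banach space $X$ is defined through the Fourier transform. For questions such as multiplication by an indicator function one would rather have a norm that involves only the values of the function. In the scalar case Strichartz \cite{Str} found such a norm, a square function of averaged differences. Its direct $X$-valued analogue describes $H^s_p(\R^d;X)$ only when $X$ is isomorphic to a Hilbert space; see the introductions of \cite{Lin,MV}. Lindemulder \cite{Lin} showed that a characterization is available for every UMD space, and in the presence of Muckenhoupt weights, once the square function is replaced by a Rademacher sum.

The purpose of this paper is to simplify the proof of his result. In the statement, $\{\varepsilon_j\}_{j\geq 1}$ is a Rademacher sequence on a probability space $\Omega$ and
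\[
\Delta^m_h f(x)=\sum_{l=0}^m(-1)^{m-l}\binom{m}{l}f(x+lh).
\]

\begin{thm}[{\cite[Theorem~1.1]{Lin}}]\label{thm:intro}
Let $X$ be a UMD space, $p\in(1,\infty)$ and $w\in A_p(\R^d)$, and let $0<s<m$ with $m$ an integer. Assume one of the following:
\begin{itemize}
\item $K\in\mathcal{S}(\R^d)$ and $\int_{\R^d}K(h)\,dh\neq0$;
\item $K=1_{[-1,1]^d}$ and $w=1$.
\end{itemize}
Then, for $f\in L^p(\R^d,w;X)$ and with infinite values allowed,
\begin{multline*}
\norm{f}_{H^s_p(\R^d,w;X)}\eqsim\norm{f}_{L^p(\R^d,w;X)}\\
+\sup_{J\geq1}\normB{\sum_{j=1}^J\varepsilon_j2^{js}\int_{\R^d}K(h)\Delta^m_{2^{-j}h}f\,dh}_{L^p(\Omega;L^p(\R^d,w;X))}.
\end{multline*}
\end{thm}

\begin{remark}
In \cite{Lin} this is deduced from a theorem for more general kernels \cite[Theorem~4.1]{Lin}, which has an $\mathcal{R}$-boundedness hypothesis. The argument below proves that theorem as well; see Theorem~\ref{thm:main} and Remark~\ref{rmk:contains}.
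\end{remark}

The proof in \cite{Lin}, which is the only one known to us, starts from the randomized Littlewood-Paley decomposition of Meyries and Veraar \cite{MV}. It then needs the $\mathcal{R}$-boundedness of the dyadic dilations of the convolution with $K$. This is the laborious part. Since $\hat K(0)\neq0$, signed sums of these dilations are not uniformly bounded, and one has to go through the triangular contraction property and a theorem of Kalton and Weis \cite{KaW} on partial sums. For the cube one also needs Hyt\"onen's Mihlin-H\"older multiplier theorem \cite{Hyt}, with an exponent that depends on the type and cotype of $X$.

None of these tools is used here. Let
\[
\mu(\xi)=\int_{\R^d}K(h)(e^{ih\cdot\xi}-1)^m\,dh
\]
be the symbol of the mean of differences. We work with $|\xi|^{-s}\mu(\xi)$ instead of $\hat K$. Because $0<s<m$, this function has power decay both at the origin and at infinity. If $K$ is a Schwartz function, signed sums of its dyadic dilations satisfy the Mihlin condition, and the estimate `$\gtrsim$' follows at once. For the cube we split the decay $|\xi|^{-s}$ at infinity into two halves. One half makes the sum over the scales converge. The other half turns $\mu$ into a function of bounded variation, which is an average of translated orthant projections. The estimate `$\lesssim$' comes from dividing by $\mu$ on an annulus and taking an expectation.

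Several of the ingredients are well known. Absorbing a Riesz potential into the kernel is the method of Alabern, Mateu and Verdera \cite{AMV} for scalar Sobolev spaces; see Sato \cite{Sato} for weighted and discrete versions. Mihlin estimates for signed sums occur in \cite[Proposition~3.2]{MV} and \cite[Section~3]{Lin}, and the division on an annulus occurs in \cite[Section~4.3]{Lin}. Pairing two random sums by an expectation is a standard device, used for instance in \cite{KaW}. Lemma~\ref{lemma:BV} is the classical argument for multipliers of bounded variation (cf.\ \cite{Bou,KuW,Zim}). What we add is the factorization \eqref{eq:factorization}, which makes these elementary facts sufficient.

Section~\ref{sec:prereq} fixes notation and states the results that we quote. Section~\ref{sec:dilations} contains two lemmas on dilated symbols, and Section~\ref{sec:difference} contains the proof of Theorem~\ref{thm:intro}. Section~\ref{sec:general} is a complement and is not needed for that proof. There we use Calder\'on-Zygmund theory to remove the $\mathcal{R}$-boundedness hypothesis from \cite[Theorem~4.1]{Lin}. In particular, the cube is admissible for every $A_p$-weight.

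\textbf{Notations and conventions.} Banach spaces are complex. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\jap{\xi}=(1+|\xi|^2)^{1/2}$. For a function $a$ of the frequency variable and $j\geq1$ we put
\[
a_j:=a(2^{-j}\,\cdot\,).
\]
Implicit constants may depend on $X,p,d,w,s,m,K$ and on fixed auxiliary functions. They never depend on $f$, on the number of terms in a sum, or on a choice of signs.

\section{Prerequisites}\label{sec:prereq}

Throughout, $X$ is a UMD space, $p\in(1,\infty)$, $w\in A_p(\R^d)$ and
\[
Y:=L^p(\R^d,w;X).
\]
The background material in this section can be found in \cite{Gra,HNVW1,HNVW2}.

\subsection{UMD Spaces and Randomization}

UMD spaces are reflexive, and hence so is $Y$. Kahane's contraction principle states that, for $x_j\in X$ and complex numbers $|c_j|\leq1$,
\begin{equation}\label{eq:contraction}
\normB{\sum_{j=1}^J\varepsilon_jc_jx_j}_{L^p(\Omega;X)}\leq2\,\normB{\sum_{j=1}^J\varepsilon_jx_j}_{L^p(\Omega;X)}.
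\end{equation}
A sequence of operators $\{T_j\}_{j\geq1}\subset\mathcal{B}(Y)$ is \emph{$\mathcal{R}$-bounded} if
\[
\normB{\sum_{j=1}^J\varepsilon_jT_jg_j}_{L^p(\Omega;Y)}\lesssim\normB{\sum_{j=1}^J\varepsilon_jg_j}_{L^p(\Omega;Y)},\qquad J\geq1,\ g_1,\ldots,g_J\in Y.
\]
By the Kahane-Khintchine inequality, any other finite moment gives the same notion.

\subsection{Weighted Function Spaces}

The space $\mathcal{S}(\R^d)\otimes X$ is dense in $Y$, and $Y$ embeds continuously into $\mathcal{S}'(\R^d;X)$. With $\mathcal{J}_sf=\mathscr{F}^{-1}[\jap{\,\cdot\,}^s\hat f]$ we set $\norm{f}_{H^s_p(\R^d,w;X)}=\norm{\mathcal{J}_sf}_Y$, to be read as $\infty$ if $\mathcal{J}_sf\notin Y$.

Let $\mathscr{K}(\R^d)$ be the class of measurable functions with an integrable radially decreasing majorant. Convolution with such a function is dominated by the Hardy-Littlewood maximal operator, so it is bounded on $Y$.

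\subsection{Fourier Multipliers}

A function $a\in L^\infty(\R^d)$ is a \emph{multiplier} on $Y$ if the operator $T_ag=\mathscr{F}^{-1}[a\hat g]$, defined on $\mathcal{S}(\R^d)\otimes X$, extends boundedly to $Y$. The multipliers form an algebra and $T_{ab}=T_aT_b$. The proof of Theorem~\ref{thm:intro} uses the UMD property only through reflexivity and the following two results.

\begin{thm}[Mihlin's theorem, {\cite[Proposition~3.1]{MV}}]\label{thm:Mihlin}
If $a\in C^{d+2}(\R^d\setminus\{0\})$ and $|\xi|^{|\alpha|}|D^\alpha a(\xi)|\leq A$ for all $\xi\neq0$ and $|\alpha|\leq d+2$, then $a$ is a multiplier on $Y$ and $\norm{T_a}_{\mathcal{B}(Y)}\lesssim A$.
\end{thm}

\begin{thm}[Burkholder \cite{Bur}]\label{thm:Hilbert}
The Hilbert transform is bounded on $L^p(\R;X)$.
\end{thm}

Applying Theorem~\ref{thm:Hilbert} in each variable, we see that the indicator function of the orthant $O=[0,\infty)^d$ is a multiplier on $L^p(\R^d;X)$. We put $P:=T_{1_O}$.

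\section{Dyadic Dilations of Fourier Multipliers}\label{sec:dilations}

Call a symbol $\theta$ \emph{unconditional} if all $\theta_j$ are multipliers on $Y$ and
\[
U(\theta):=\sup_{J\geq1}\sup_{\epsilon_j=\pm1}\normB{\sum_{j=1}^J\epsilon_jT_{\theta_j}}_{\mathcal{B}(Y)}<\infty.
\]

\begin{lemma}\label{lemma:uncond}
Let $\theta\in C^{d+2}(\R^d\setminus\{0\})$ and $\delta>0$ be such that
\[
|\xi|^{|\alpha|}|D^\alpha\theta(\xi)|\lesssim\min\{|\xi|^\delta,|\xi|^{-\delta}\},\qquad \xi\neq0,\ |\alpha|\leq d+2.
\]
Then $\theta$ is unconditional.
\end{lemma}
\begin{proof}
For $|\alpha|\leq d+2$ and $\xi\neq0$ we have
\[
\sum_{j\geq1}|\xi|^{|\alpha|}|D^\alpha\theta_j(\xi)|\lesssim\sum_{j\in\Z}\min\{|2^{-j}\xi|^\delta,|2^{-j}\xi|^{-\delta}\}\lesssim1.
\]
So Theorem~\ref{thm:Mihlin} applies to every finite signed sum of the $\theta_j$, with a common constant.
\end{proof}

The second lemma is needed only for the cube.

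\begin{lemma}\label{lemma:BV}
Let $w=1$, and let $\sigma\in C^d(\R^d)$ and $\delta>0$ be such that
\[
|D^\alpha\sigma(\xi)|\lesssim\prod_{i=1}^d(1+|\xi_i|)^{-\alpha_i-\delta},\qquad\xi\in\R^d,\ \alpha\in\{0,1\}^d.
\]
Then the $\sigma_j$ are multipliers on $Y$ and $\{T_{\sigma_j}\}_{j\geq1}$ is $\mathcal{R}$-bounded.
\end{lemma}
\begin{proof}
The function $\rho:=\partial_1\cdots\partial_d\sigma$ is integrable. Integrating from $-\infty$ in one variable after another gives $\sigma(\xi)=\int\rho(y)1_O(\xi-y)\,dy$. As $O$ is a cone,
\[
\sigma_j(\xi)=\int_{\R^d}\rho(y)1_O(\xi-2^jy)\,dy.
\]
The multiplier $1_O(\,\cdot-y)$ corresponds to the operator $g\mapsto e_yP(e_{-y}g)$, where $e_y(x)=e^{ix\cdot y}$. Hence
\[
T_{\sigma_j}g=\int_{\R^d}\rho(y)\,e_{2^jy}P(e_{-2^jy}g)\,dy,
\]
first for $g\in\mathcal{S}(\R^d)\otimes X$ by Fubini's theorem, and then for all $g\in Y$ by density. For fixed $y$, the unimodular factors on both sides of $P$ can be removed from a Rademacher sum by applying \eqref{eq:contraction} at each point $x$. Minkowski's inequality therefore yields
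\[
\normB{\sum_{j=1}^J\varepsilon_jT_{\sigma_j}g_j}_{L^p(\Omega;Y)}\leq4\norm{\rho}_{L^1}\norm{P}\,\normB{\sum_{j=1}^J\varepsilon_jg_j}_{L^p(\Omega;Y)}.\qedhere
\]
\end{proof}

\section{Difference Norms}\label{sec:difference}

\subsection{Notation}

Let $s>0$, $m\in\Z_{\geq1}$ and $K\in\mathscr{K}(\R^d)$. For $t>0$ put
\[
K_m(t,f):=\int_{\R^d}K(h)\Delta^m_{th}f\,dh.
\]
Expanding the difference shows that $K_m(t,\,\cdot\,)$ is a linear combination of the identity and of the convolutions with $(lt)^{-d}K(-\,\cdot\,/(lt))$, $1\leq l\leq m$, with coefficients independent of $t$. It is thus bounded on $Y$, and it equals $T_{\mu(t\,\cdot\,)}$ for
\begin{equation}\label{eq:mu}
\mu(\xi)=\int_{\R^d}K(h)(e^{ih\cdot\xi}-1)^m\,dh=\sum_{l=0}^m(-1)^{m-l}\binom{m}{l}\hat K(-l\xi).
\end{equation}
If $(1+|\,\cdot\,|)^{d+2}K$ is integrable, then $\mu\in C^{d+2}(\R^d)$ and its derivatives of order at most $d+2$ are bounded. For $f\in Y$ we write
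\[
[f]:=\sup_{J\geq1}\normB{\sum_{j=1}^J\varepsilon_j2^{js}K_m(2^{-j},f)}_{L^p(\Omega;Y)}.
\]

\subsection{Statement of the Main Result}

\begin{thm}\label{thm:main}
Let $X$ be a UMD space, $p\in(1,\infty)$, $w\in A_p(\R^d)$, $s>0$, $m\in\Z_{\geq1}$ and $K\in\mathscr{K}(\R^d)$.
\begin{itemize}
\item[(i)] Assume that $(1+|\,\cdot\,|)^{d+2}K\in L^1(\R^d)$ and that, for some $r>0$, the symbol $\mu$ has no zeros in the annulus $\{r/2<|\xi|<2r\}$. Then
\[
\norm{f}_{H^s_p(\R^d,w;X)}\lesssim\norm{f}_Y+[f],\qquad f\in Y.
\]
\item[(ii)] Assume that $m>s$, that $(1+|\,\cdot\,|)^{\max\{m,d+2\}}K\in L^1(\R^d)$, and that one of the following holds:
\begin{itemize}
\item[(a)] $K\in\mathcal{S}(\R^d)$;
\item[(b)] $K=1_{[-1,1]^d}$ and $w=1$;
\item[(c)] $\{K_m(2^{-j},\,\cdot\,)\}_{j\geq1}$ is $\mathcal{R}$-bounded on $Y$.
\end{itemize}
Then
\[
\norm{f}_Y+[f]\lesssim\norm{f}_{H^s_p(\R^d,w;X)},\qquad f\in Y.
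\]
\end{itemize}
\end{thm}

\begin{remark}\label{rmk:contains}
By \eqref{eq:mu} and the Riemann-Lebesgue lemma, $\mu(\xi)\to(-1)^m\hat K(0)$ as $|\xi|\to\infty$. If $\hat K(0)\neq0$, the condition on $\mu$ in (i) therefore holds for all large $r$. So Theorem~\ref{thm:intro} follows from (i), (ii)(a) and (ii)(b).

Theorem~\ref{thm:main} also contains \cite[Theorem~4.1]{Lin}. Part (i) of that theorem has the same moment condition and assumes that $\mu-(-1)^m\hat K(0)$ is bounded away from zero on an annulus $\{r/2<|\xi|<2r\}$. This is at least as strong as our condition when $\hat K(0)=0$, and the case $\hat K(0)\neq0$ has just been dealt with. Part (ii) of that theorem is our case (c), under a moment condition of the higher order $(d+3)m$.
\end{remark}

\subsection{Proof of the Main Result}

Given $r>0$, fix $\chi\in C_c^\infty(\R^d)$ which is supported in $\{|\xi|<2r\}$ and equals $1$ on a neighborhood of $\{|\xi|\leq r\}$. Then $\varphi:=\chi-\chi(2\,\cdot\,)$ has compact support in $\{r/2<|\xi|<2r\}$, and
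\begin{equation}\label{eq:telescope}
\sum_{j=1}^J\varphi_j=\chi_J-\chi.
\end{equation}
In part (i) we take $r$ from the hypothesis. In part (ii) we take $r=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Define
\[
\theta(\xi):=\frac{|\xi|^s\varphi(\xi)}{\mu(\xi)},\qquad\lambda(\xi):=(1-\chi(2\xi))\frac{\jap{\xi}^s}{|\xi|^s},
\]
where $\theta:=0$ outside the support of $\varphi$. Since $\theta\in C_c^{d+2}(\R^d\setminus\{0\})$, it is unconditional by Lemma~\ref{lemma:uncond}. Theorem~\ref{thm:Mihlin} shows that $\lambda$ and $\jap{\,\cdot\,}^s\chi$ are multipliers on $Y$.

We have $2^{js}\theta_j\mu_j=|\,\cdot\,|^s\varphi_j$, and $\chi(2\xi)=0$ wherever $\chi_J(\xi)\neq\chi(\xi)$. Together with \eqref{eq:telescope} and the orthonormality of the $\varepsilon_j$, this gives
\[
\jap{\,\cdot\,}^s\chi_J=\jap{\,\cdot\,}^s\chi+\lambda\,\E\Big[\Big(\sum_{i=1}^J\varepsilon_i\theta_i\Big)\Big(\sum_{j=1}^J\varepsilon_j2^{js}\mu_j\Big)\Big].
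\]
Applying the corresponding operators to $f\in Y$, we obtain
\begin{align*}
\norm{\mathcal{J}_sT_{\chi_J}f}_Y
&\lesssim\norm{f}_Y+U(\theta)\,\E\,\normB{\sum_{j=1}^J\varepsilon_j2^{js}K_m(2^{-j},f)}_Y\\
&\lesssim\norm{f}_Y+[f].
\end{align*}
Suppose that $[f]<\infty$. As $Y$ is reflexive, a subsequence of $\{\mathcal{J}_sT_{\chi_J}f\}_{J\geq1}$ converges weakly in $Y$, and the limit obeys the same bound. On the other hand, $\mathcal{J}_sT_{\chi_J}f\to\mathcal{J}_sf$ in the sense of distributions. So the weak limit is $\mathcal{J}_sf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We shall construct a factorization
\begin{equation}\label{eq:factorization}
|\xi|^{-s}\mu(\xi)=\eta(\xi)+\sigma(\xi)\theta(\xi)
\end{equation}
in which $\eta$ and $\theta$ are unconditional and $\{T_{\sigma_j}\}_{j\geq1}$ is $\mathcal{R}$-bounded.

\textbf{Step I.} \emph{The factorization implies the estimate.}
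By Theorem~\ref{thm:Mihlin}, both $\jap{\xi}^{-s}$ and $\omega(\xi):=|\xi|^s\jap{\xi}^{-s}$ are multipliers on $Y$. We may assume that $g:=\mathcal{J}_sf\in Y$. Then $f=T_{\jap{\,\cdot\,}^{-s}}g$ and $u:=T_\omega g$ satisfy $\norm{f}_Y+\norm{u}_Y\lesssim\norm{g}_Y$. Evaluating \eqref{eq:factorization} at $2^{-j}\xi$ gives $2^{js}\mu_j\jap{\,\cdot\,}^{-s}=(\eta_j+\sigma_j\theta_j)\omega$, so that
\[
2^{js}K_m(2^{-j},f)=T_{\eta_j}u+T_{\sigma_j}T_{\theta_j}u.
\]
The $\mathcal{R}$-boundedness lets us discard the operators $T_{\sigma_j}$ in a Rademacher sum. Hence
\[
[f]\lesssim\big(U(\eta)+U(\theta)\big)\norm{u}_Y\lesssim\norm{g}_Y.
\]

\textbf{Step II.} \emph{Low frequencies.}
Take $\eta(\xi):=\chi(\xi)|\xi|^{-s}\mu(\xi)$. The function $F(t)=(e^{it}-1)^m$ has bounded derivatives and vanishes to order $m$ at the origin, so $|t|^k|F^{(k)}(t)|\lesssim|t|^{\max\{m,k\}}$; more precisely, $|F^{(k)}(t)|\lesssim|t|^{\max\{m-k,0\}}$ on $\R$. Differentiating $\mu(\xi)=\int K(h)F(h\cdot\xi)\,dh$, we find for $|\xi|\leq2$ and $|\alpha|\leq d+2$ that
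\[
|\xi|^{|\alpha|}|D^\alpha\mu(\xi)|\lesssim\int_{\R^d}|K(h)|\,(|h||\xi|)^{\max\{m,|\alpha|\}}\,dh\lesssim|\xi|^m.
\]
Thus Lemma~\ref{lemma:uncond} applies to $\eta$, with $\delta=m-s>0$.

\textbf{Step III.} \emph{High frequencies.}
We factor the remainder $(1-\chi)|\xi|^{-s}\mu$ as $\sigma\theta$, where
\[
\begin{array}{lll}
\text{in case (a):}\quad&\sigma=1,&\theta=(1-\chi)|\xi|^{-s}\mu;\\[3pt]
\text{in case (b):}&\sigma=\jap{\xi}^{-s/2}\mu,\quad&\theta=(1-\chi)|\xi|^{-s}\jap{\xi}^{s/2};\\[3pt]
\text{in case (c):}&\sigma=\mu,&\theta=(1-\chi)|\xi|^{-s}.
\end{array}
\]
In each case $\theta$ vanishes near the origin and satisfies the hypothesis of Lemma~\ref{lemma:uncond} with $\delta=s/2$. For (a) note that, by \eqref{eq:mu}, $\mu$ is a constant plus a Schwartz function.

The $\mathcal{R}$-boundedness of $\{T_{\sigma_j}\}_{j\geq1}$ is trivial in case (a) and is assumed in case (c). In case (b) we have $\hat K(\xi)=2^d\prod_{i=1}^d\operatorname{sinc}(\xi_i)$, where $\operatorname{sinc}(t)=\sin(t)/t$. Since $|\operatorname{sinc}(t)|\leq1$ and $|\operatorname{sinc}'(t)|\lesssim(1+|t|)^{-1}$, formula \eqref{eq:mu} gives the first of the estimates
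\[
|D^\alpha\mu(\xi)|\lesssim\prod_{i=1}^d(1+|\xi_i|)^{-\alpha_i},\qquad
|D^\alpha\jap{\xi}^{-s/2}|\lesssim\prod_{i=1}^d(1+|\xi_i|)^{-\alpha_i-\frac{s}{2d}}
\]
for $\alpha\in\{0,1\}^d$. The second follows from $|D^\alpha\jap{\xi}^{-s/2}|\lesssim\jap{\xi}^{-|\alpha|-s/2}$. By the Leibniz rule, Lemma~\ref{lemma:BV} applies to $\sigma$ with $\delta=s/(2d)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:intro}.

\section{Removing the $\mathcal{R}$-Boundedness Condition}\label{sec:general}

The choice $\sigma=1$ made in case (a) works for every kernel, if one is willing to quote the Calder\'on-Zygmund theorem for UMD spaces.

\begin{thm}\label{thm:general}
Theorem~\ref{thm:main}(ii) remains true when none of (a), (b), (c) is assumed. In particular, the norm equivalence of Theorem~\ref{thm:intro} holds for $K=1_{[-1,1]^d}$ and every $w\in A_p(\R^d)$.
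\end{thm}

In \cite[Section~4.2]{Lin} the weighted case of the cube was reduced to the question whether the dyadically dilated averaging operators are $\mathcal{R}$-bounded on $Y$. Theorem~\ref{thm:general} settles that case without deciding the question. We use the following known result.

\begin{thm}[\cite{Fig,HH1}]\label{thm:CZ}
Let $\delta\in(0,1]$ and $A>0$. Suppose that $k\in L^1(\R^d)\cap C(\R^d)$ satisfies $\norm{\hat k}_\infty\leq A$ and
\[
|k(x)|\leq A|x|^{-d},\qquad|k(x-y)-k(x)|\leq A|y|^\delta|x|^{-d-\delta},\qquad 0<2|y|\leq|x|.
\]
Then $\hat k$ is a multiplier on $Y$ and $\norm{T_{\hat k}}_{\mathcal{B}(Y)}\lesssim_\delta A$.
\end{thm}

For $w=1$ this is the convolution case of Figiel's $T(1)$ theorem \cite{Fig}; see also \cite[Section~1]{HH2}. Indeed, $T1$ and $T^*1$ are constant, and the bound on $\hat k$ gives the weak boundedness property. The extension to $A_p$-weights is \cite[Corollary~2.10]{HH1}.

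The proof below follows a familiar scheme for rough kernels (cf.\ \cite{DR,HRT} and, for scalar square functions, \cite[Section~3]{Sato}). The symbol is cut into dyadic pieces, and their loss of smoothness is offset by a geometric gain. Here the gain comes from $s>0$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Steps I and II above did not use (a), (b) or (c). So it is enough to show that $\theta:=(1-\chi)|\,\cdot\,|^{-s}\mu$ is unconditional. Define $\psi\in\mathcal{S}(\R^d)$ by $\hat\psi=|\,\cdot\,|^{-s}\varphi$, and put $b^{(n)}:=\mu(2^n\,\cdot\,)\hat\psi$. By \eqref{eq:telescope},
\[
\theta=\sum_{n\geq1}2^{-ns}b^{(n)}(2^{-n}\,\cdot\,),
\]
with uniform convergence. It therefore suffices to prove that
\begin{equation}\label{eq:piece}
U\big(b^{(n)}(2^{-n}\,\cdot\,)\big)\lesssim2^{ns/2},\qquad n\geq1.
\end{equation}
Fix $n$, $J$ and signs $\epsilon_j$, and let $\kappa:=\mathscr{F}^{-1}b^{(n)}=K_m(2^n,\psi)$. The operator to be estimated is the convolution with
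\[
k(x)=\sum_{j=1}^J\epsilon_j2^{(n+j)d}\kappa(2^{n+j}x).
\]
The functions $b^{(n)}$ are uniformly bounded and supported in $\{1/2\leq|\xi|\leq2\}$, so $\norm{\hat k}_\infty\lesssim1$.

The function $\kappa$ is a linear combination, with coefficients independent of $n$, of $\psi$ and of convolutions of $\psi$ with $L^1$-normalized dilations of $K(-\,\cdot\,)$. A convolution of nonnegative radially decreasing functions is radially decreasing. Hence $\kappa$ has a radially decreasing majorant $\Psi$ with $\norm{\Psi}_{L^1}\lesssim1$, uniformly in $n$. It follows that
\[
|k(x)|\leq\sum_{i\in\Z}2^{id}\Psi(2^ix)\lesssim|x|^{-d}\sum_{i\in\Z}\int_{2^{i-1}|x|<|y|\leq2^i|x|}\Psi(y)\,dy\lesssim|x|^{-d}.
\]

Next, the derivatives of $b^{(n)}$ of order at most $d+2$ are $O(2^{n(d+2)})$. Integration by parts gives $|\nabla\kappa(x)|\lesssim2^{n(d+2)}(1+|x|)^{-d-2}$, and therefore
\[
|\nabla k(x)|\lesssim2^{n(d+2)}\sum_{i\in\Z}2^{i(d+1)}(1+2^i|x|)^{-d-2}\lesssim2^{n(d+2)}|x|^{-d-1}.
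\]
For $0<2|y|\leq|x|$ and $\delta\in(0,1]$, the last two estimates imply
\[
|k(x-y)-k(x)|\lesssim|x|^{-d}\min\Big\{1,2^{n(d+2)}\frac{|y|}{|x|}\Big\}\leq2^{n(d+2)\delta}|y|^\delta|x|^{-d-\delta}.
\]
Theorem~\ref{thm:CZ} with $\delta=\min\{1,s/(2d+4)\}$ now gives \eqref{eq:piece}. The statement about the cube follows by combining this with Theorem~\ref{thm:main}(i) and Remark~\ref{rmk:contains}.
\end{proof}

\end{document}
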